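\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{problem}{Problem}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MM}{\mathbf M}
\newcommand{\NN}{\mathbf N}
\newcommand{\KK}{\mathbf K}
\newcommand{\UU}{\mathbf U}
\newcommand{\BB}{\mathbf B}
\newcommand{\II}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cont}{\mathfrak c}
\DeclareMathOperator{\tp}{tp}

\title{A short construction of modeling $\FO$-limits for stable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braunfeld, Ne\v{s}et\v{r}il and Ossona de Mendez proved that $\FO$-convergent sequences from a monadically stable class have modeling limits, by finding a modeling inside any sufficiently saturated measurable model of a monadically stable theory. We give a short proof of both results. It starts from the definition of stability, and needs neither the forking calculus nor the structure theory of monadic stability. As a by-product, both results hold for all stable theories.
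\end{abstract}

\maketitle

\section{Introduction}

The limit theories of dense graphs \cite{LS} and of bounded degree graphs \cite{BeSc} each follow one family of statistics along a sequence of finite graphs. The structural limits of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO12,NO20} follow all first-order statistics at once. For a finite structure $\MM$, let $\langle\varphi,\MM\rangle$ be the proportion of tuples of $\MM$ that satisfy the formula $\varphi$. A sequence $(\MM_n)_{n\in\mathbb N}$ is \emph{$\FO$-convergent} when $\langle\varphi,\MM_n\rangle$ converges for each first-order $\varphi$.

One would like to read the limit values off a single structure. A structure $\BB$ on a standard Borel space is \emph{totally Borel} if its definable sets, in all dimensions, are Borel. Together with a Borel probability measure $\nu$, it is called a \emph{modeling}. It is a \emph{modeling $\FO$-limit} of $(\MM_n)_{n\in\mathbb N}$ if
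\[
\nu^{\otimes k}(\varphi(\BB))=\lim_{n\to\infty}\langle\varphi,\MM_n\rangle
\]
for all $k\geq 0$ and all formulas $\varphi$ with $k$ free variables.

Modeling limits were constructed for graphs of bounded tree-depth in \cite{NO20}. Their existence for nowhere dense classes was claimed in \cite{NO19}, with a proof later found to be incomplete (see \cite{BNO}). Braunfeld, Ne\v{s}et\v{r}il and Ossona de Mendez \cite{BNO} then settled the more general case of monadically stable classes. Theorems~2 and~3 of \cite{BNO} are the two statements below, with the stronger hypothesis ``monadically stable'' in place of ``stable''. (Measurable models are defined in Section~\ref{sec:meas}, and $\cont=2^{\aleph_0}$.)

\begin{restatable}{theorem}{ThmEmb}\label{thm:emb}
Let $\MM$ be a measurable $\cont$-saturated model of a stable theory in a countable language. Then some modeling $\BB$ has an elementary embedding $\zeta$ into $\MM$ such that $\varphi(\BB,\bar b)$ and $\varphi(\MM,\zeta(\bar b))$ have the same measure, for all formulas $\varphi(\bar x;\bar y)$ and all $\bar b\subset B$.
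\end{restatable}

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
Every $\FO$-convergent sequence of finite structures from a stable class, in a countable signature, has a modeling $\FO$-limit.
\end{restatable}

Our purpose is a simpler proof, and the weaker hypothesis comes out of the simplification. The proof in \cite{BNO} rests on the forking calculus and on the theorem of Baldwin and Shelah \cite{BaSh} that, under monadic stability, forking is totally trivial and is transitive on singletons. It also uses the Lusin--Suslin theorem, a theorem lifting measures along Borel surjections, and good ultrafilters. We need none of these. Stability enters through two short arguments that produce a ladder (Lemmas~\ref{lem:def} and~\ref{lem:pierce}). Beyond introductory model theory and measure theory, we quote only the basic properties of Loeb measures, as does \cite{BNO}.

\subsection{Proof sketch and structure of the paper}

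We first choose a countable $\NN\prec\MM$ that meets every definable subset of $M$ of positive measure. The measure of such a set then depends only on its trace on $N$. It follows by Fubini's theorem that the distribution of $1$-types over $N$ determines the measures in all dimensions. So it is enough to build a modeling with the same distribution of $1$-types, in which $N$ again meets every definable set of positive measure.

To do so, we realize the $1$-types inside countable models $B_{\{r\}}$, one for each $r\in[0,1]$. In \cite{BNO}, monadic stability serves to show that the union of such models is a model. We simply add the missing witnesses: for every larger finite $s\subset[0,1]$, a Henkin construction extends $\bigcup_{t\subsetneq s}B_t$ to a countable model $B_s$. At each step it takes the \emph{first} formula that decides all instances of a given formula. One induction shows that these decisions, made separately for each $s$, already determine all relations between different models $B_s$. Since taking the first formula is a Borel operation, the union of the $B_s$ is totally Borel. Its measure is an image of Lebesgue measure.

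Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:hull} the Henkin construction. The totally Borel model is built in Section~\ref{sec:TB}, and $\NN$ is chosen in Section~\ref{sec:pierce}. Section~\ref{sec:transfer} compares the measures and proves both theorems.

\subsection{Acknowledgment of earlier ideas}

From \cite{BNO} we keep the plan of naming a countable submodel, placing the measure on continuum many independent realizations of $1$-types, and reducing to dimension one. Definability of types is due to Shelah \cite{Sh}, and locally atomic models to Lachlan \cite{La}. The family $(B_s)$ is an instance of Shelah's stable systems, and Lemma~\ref{lem:retract} is a version of his basic lemma about them \cite[Chapter XII, \S2]{Sh}. Such systems, together with local atomicity, appear in work of Hrushovski and Shelah \cite{HS} on omitting types in models of size continuum. Baldwin and Laskowski \cite[Section 6.4]{BL} recast that work as a Henkin construction of Borel models, and theirs is the closest construction to ours that we know. What we add is that the system can be built in a Borel way over a \emph{prescribed} Borel family of types, which allows it to carry a prescribed measure. We prove everything we use from these sources.

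\section{Preliminaries}\label{sec:prelim}

\subsection{Measure theory}\label{sec:mt}

Standard Borel spaces are closed under finite products, countable disjoint unions, and passing to Borel subsets \cite{Ke}. Let $\II=[0,1]$, with Lebesgue measure $\lambda$. Every Borel probability measure on a standard Borel space is the image of $\lambda$ under a Borel map: identify the space with a Borel set of reals and use the quantile function.

\subsection{Model theory}

Languages are countable, and $M$ denotes the domain of $\MM$. Tuples may be countably infinite, but a formula involves only finitely many of their entries. We write $\bar b\subset A$ if all entries of $\bar b$ lie in $A$, and $\bar b\subset\bar a$ if they all occur in $\bar a$. Thus a formula $\varphi(\bar x;\bar y)$ has only countably many instances $\varphi(\bar x;\bar b)$ with $\bar b\subset\bar a$.

The complete types of a theory $T$ in a fixed tuple of variables form a compact metrizable space, denoted $S_1(T)$ for one variable. A map $f$ into a type space is Borel exactly when $\{r\mid\varphi\in f(r)\}$ is Borel for each formula $\varphi$.

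A $\cont$-saturated structure realizes all types in countably many variables over fewer than $\cont$ parameters, and every structure has a $\cont$-saturated elementary extension. A type is \emph{finitely satisfiable in $K$} if each of its formulas has a solution in $K$.

\subsection{Measurable structures}\label{sec:meas}

Following \cite{BNO}, a structure $\MM$ is \emph{measurable} if each power $M^k$ carries a probability measure $m_k$ such that
\begin{itemize}
\item all sets definable with parameters are measurable;
\item (Fubini) the $m_k$-integral of a bounded measurable function equals each of its iterated $m_1$-integrals.
\end{itemize}
Here $m_0$ is the unit mass on the one-point set $M^0$. A modeling is measurable, with $m_k=\nu^{\otimes k}$. The other example we need is the following.

\begin{fact}[Loeb \cite{Lo}, Keisler \cite{Kei77}]\label{fact:loeb}
The ultraproduct $\MM$ of finite structures $\MM_n$ along an ultrafilter $F$ on $\mathbb N$ is measurable when equipped with the Loeb measures of the uniform distributions. Moreover, $m_k(\varphi(\MM))=\lim_F\langle\varphi,\MM_n\rangle$ for each formula $\varphi$ with $k$ free variables.
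\end{fact}

\subsection{Stability}

A \emph{ladder} for a formula $\varphi(\bar x;\bar y)$ consists of tuples $\bar a_i,\bar b_j$ such that $\varphi(\bar a_i;\bar b_j)$ holds exactly when $i\leq j$. A theory is \emph{stable} if no formula has an infinite ladder in one of its models. By compactness, it is equivalent to forbid arbitrarily long finite ladders. Naming constants preserves stability. A class of structures is stable if the common theory of its members is. \emph{Monadic} stability asks in addition that all expansions by unary predicates be stable.

\medskip
\noindent\textbf{Convention.} Until the end of Section~\ref{sec:TB}, and in Lemma~\ref{lem:transfer}, $\UU$ is a $\cont$-saturated structure with stable theory $T$, and the constants of the language name a countable elementary substructure $\NN\prec\UU$. Truth, consistency and implication refer to $\UU$. Note that formulas may mention elements of $N$, and that every elementary substructure of $\UU$ contains $N$.

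\begin{lemma}[Definability of types]\label{lem:def}
Let $\KK\prec\UU$ and $K\subseteq E\subseteq U$. Suppose that $\tp(\bar a/E)$ is finitely satisfiable in $K$, as is always the case for $E=K$. Then for each $\varphi(\bar x;\bar y)$ there is a formula $\psi(\bar y)$ with parameters in $K$ such that $\varphi(\bar a;\bar b)\leftrightarrow\psi(\bar b)$ for all $\bar b\subset E$.
\end{lemma}

\begin{proof}
Suppose not. We choose $\bar a_m\subset K$ and $\bar b_m,\bar b_m'\subset E$ by recursion on $m$. No Boolean combination of the formulas $\varphi(\bar a_j;\bar y)$, $j<m$, can serve as $\psi$. So there are $\bar b_m,\bar b_m'\subset E$ that agree on all these formulas, while $\varphi(\bar a;\bar b_m)\wedge\neg\varphi(\bar a;\bar b_m')$. By finite satisfiability, choose $\bar a_m\subset K$ with $\varphi(\bar a_m;\bar b_i)\wedge\neg\varphi(\bar a_m;\bar b_i')$ for all $i\leq m$. In the end, $\varphi(\bar a_j;\bar b_i)\wedge\neg\varphi(\bar a_j;\bar b_i')$ holds exactly when $i\leq j$. This is an infinite ladder.
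\end{proof}

\section{Locally atomic models}\label{sec:hull}

In this section we carry out Lachlan's construction \cite{La}, always making the first available choice.

\begin{definition}
A formula $\theta(\bar x)$ \emph{decides} $\varphi(\bar x;\bar y)$ over $\bar a$ if, for each $\bar b\subset\bar a$, it implies $\varphi(\bar x;\bar b)$ or implies $\neg\varphi(\bar x;\bar b)$.
\end{definition}

\begin{lemma}\label{lem:hull}
There is a map $h\colon U^\omega\to U^\omega$ with the following properties.
\begin{enumerate}[(1)]
\item The tuple $h(\bar a)$ begins with $a_0$ and enumerates, possibly with repetitions, an elementary substructure of $\UU$ containing $\bar a$.
\item For each $\varphi(\bar x;\bar y)$, the tuple $h(\bar a)$ satisfies a formula $\theta(\bar x,\bar a)$ that decides $\varphi$ over $\bar a$.
\item The type $\tp(h(\bar a),\bar a)$ is a Borel function of $\tp(\bar a)$.
\end{enumerate}
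\end{lemma}

\begin{proof}
We first check that every consistent formula $\theta(\bar x,\bar a)$ has a consistent strengthening over $\bar a$ that decides a given $\varphi$ over $\bar a$. Otherwise, every consistent strengthening is split into two consistent parts by some $\varphi(\bar x;\bar b)$ with $\bar b\subset\bar a$. Splitting repeatedly gives an infinite binary tree. Fix a countable $\KK\prec\UU$ containing $\bar a$. Realizing the branches of the tree gives $\cont$ tuples $\bar c$ with distinct sets $\{\bar b\subset K\mid\varphi(\bar c;\bar b)\}$. But by Lemma~\ref{lem:def} there are only countably many such sets.

Now let $\bar x,\bar y,\bar z$ be $\omega$-tuples of variables. Independently of $\bar a$, fix lists of all formulas $\varphi_n(\bar x;\bar y)$, of all formulas $\chi_n(w,\bar x,\bar z)$, and of all formulas $\theta(\bar x,\bar z)$. Let $\theta_0$ be $x_0=z_0$. Suppose that $\theta_n(\bar x,\bar a)$ is consistent, and let $x_j$ be the first variable of $\bar x$ occurring in neither $\theta_n$ nor $\chi_n$. Then
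\[
\theta_n(\bar x,\bar a)\wedge\bigl(\exists w\,\chi_n(w,\bar x,\bar a)\rightarrow\chi_n(x_j,\bar x,\bar a)\bigr)
\]
is consistent. Let $\theta_{n+1}$ be the first formula such that $\theta_{n+1}(\bar x,\bar a)$ is consistent, implies the displayed formula, and decides $\varphi_n$ over $\bar a$. By saturation, we may take $h(\bar a)$ satisfying all $\theta_n(\bar x,\bar a)$.

Property (2) is immediate. Property (1) follows from the Tarski--Vaught test, with the formulas $w=z_i$ ensuring that $\bar a\subset h(\bar a)$. For (3), once $\theta_n$ is given, the requirement on a candidate for $\theta_{n+1}$ is a countable conjunction of first-order conditions on $\bar a$. By induction, each $\theta_n$ is therefore a Borel function of $\tp(\bar a)$, with values in a countable set. Finally, $\varphi_n(h(\bar a);\bar a)$ holds exactly when $\theta_{n+1}(\bar x,\bar a)$ implies $\varphi_n(\bar x;\bar a)$.
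\end{proof}

\section{Totally Borel models for stable theories}\label{sec:TB}

This section is devoted to the following theorem, in which no measure appears.

\begin{theorem}\label{thm:TB}
Let $r\mapsto p_r$ be a Borel map from $\II$ to $S_1(T)$. There are $\BB\prec\UU$, a standard Borel structure on $B$ making $\BB$ totally Borel, and a Borel map $r\mapsto a_r$ from $\II$ to $B$, such that:
\begin{enumerate}[(1)]
\item $a_r$ realizes $p_r$, for each $r\in\II$;
\item if $\bar b\subset B$ and $\varphi(x;\bar b)$ has no solution in $N$, then $\varphi(a_r;\bar b)$ holds for only finitely many $r$.
\end{enumerate}
\end{theorem}

For each finite $s\subset\II$ we define a tuple $\bar c_s=(c_{s,n})_{n<\omega}$, and write $B_s$ for its set of entries. We let $\partial_s=(\bar c_t)_{t\subsetneq s}$. Using the increasing enumeration of $s$, we arrange $\partial_s$ as an $\omega$-tuple by a rule that depends only on $|s|\geq1$.

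\begin{itemize}
\item The tuple $\bar c_\emptyset$ enumerates $N$.

\item For $r\in\II$, let $q_r$ be the type of $h(a,a,\dots)$, where $a$ realizes $p_r$. It is a Borel function of $r$. Well-order $\II$ in type $\cont$. Recursively choose $\bar c_{\{r\}}$ realizing $q_r$, so that its type over the union $E_r$ of $N$ and the earlier sets $B_{\{r'\}}$ is finitely satisfiable in $N$.

To see that this is possible, add to $q_r$ the negations of all formulas over $E_r$ with no solution in $N$. The result is consistent, because each formula of $q_r$ has a solution in $N$. It is realized because $|E_r|<\cont$.

\item For $|s|\geq2$, let $\bar c_s=h(\partial_s)$.
\end{itemize}

Each $B_s$ is the domain of an elementary substructure, and $B_t\subseteq B_s$ when $t\subseteq s$. So the directed union $B=\bigcup_sB_s$ is the domain of some $\BB\prec\UU$. We put $a_r=c_{\{r\},0}$, which realizes $p_r$.

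\begin{definition}
A \emph{complex} is a finite non-empty family $\cF$ of finite sets that is closed under subsets. For a complex $\cF$ on $\II$, let $\bar c_\cF=(\bar c_t)_{t\in\cF}$. Given a finite $u\subset\II$, a \emph{$u$-retract} of $\bar c_\cF$ is a family $(\bar c_t')_{t\in\cF}$ of $\omega$-tuples such that $\bar c_t'\subset B_{t\cap u}$ for all $t$, and $\bar c_t'=\bar c_t$ whenever $t\subseteq u$.
\end{definition}

\begin{lemma}\label{lem:retract}
For each complex $\cF$ on $\II$ and each finite $u\subset\II$, every formula satisfied by $\bar c_\cF$ is satisfied by some $u$-retract of $\bar c_\cF$.
\end{lemma}

\begin{proof}
We use induction on $|\cF|$, for all $u$ at once. The case $\cF=\{\emptyset\}$ is trivial. Otherwise, take $s\in\cF$ of maximum size; if this size is $1$, take the last such $s$ in the well-order. Let $\cG=\cF\setminus\{s\}$ and $\bar d=\bar c_\cG$, and suppose that $\varphi(\bar c_s;\bar d)$ holds.

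\smallskip
\emph{Case 1: $s=\{r\}$.} Then $\bar d$ and all its retracts lie in $E_r$. If $r\notin u$, finite satisfiability gives a tuple of constants $\bar n$ with $\varphi(\bar n;\bar d)$. We replace $\bar c_s$ by $\bar n$ and apply the induction hypothesis to $\varphi(\bar n;\bar y)$. If $r\in u$, Lemma~\ref{lem:def} with $K=N$ gives a formula $\psi(\bar y)$ that agrees with $\varphi(\bar c_s;\bar y)$ on $E_r$. We keep $\bar c_s$ and apply the induction hypothesis to $\psi$.

\smallskip
\emph{Case 2: $|s|\geq2$.} By Lemma~\ref{lem:hull}, $\bar c_s$ satisfies a formula $\theta(\bar x,\partial_s)$ that decides $\varphi$ over $\partial_s$. Since $\partial_s$ is part of $\bar d$, the assertion
\[
\text{``$\theta(\bar x,\partial_s)$ is consistent both with $\varphi(\bar x;\bar d)$ and with $\neg\varphi(\bar x;\bar d)$''}
\]
is a formula about $\bar d$. If it were true, it would by induction be true of an $s$-retract of $\bar d$. Such a retract leaves $\partial_s$ unchanged, and all its entries occur in $\partial_s$, because $t\cap s\subsetneq s$ for $t\in\cG$. This contradicts the choice of $\theta$. Hence
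\[
\exists\bar x\,\theta(\bar x,\partial_s)\ \wedge\ \forall\bar x\,\bigl(\theta(\bar x,\partial_s)\rightarrow\varphi(\bar x;\bar d)\bigr).
\]
By induction again, this remains true for a $u$-retract $\bar d'$ of $\bar d$. Let $\partial'$ be the part of $\bar d'$ that replaces $\partial_s$. If $s\subseteq u$, then $\partial'=\partial_s$, and we take $\bar c_s'=\bar c_s$. Otherwise, since $\partial'$ lies in the elementary substructure $B_{s\cap u}$, we can take a solution $\bar c_s'\subset B_{s\cap u}$ of $\theta(\bar x,\partial')$. In both cases $\varphi(\bar c_s';\bar d')$ holds.
\end{proof}

For $\bar r=(r_1<\dots<r_k)$ in $\II$ and $t\subseteq[k]=\{1,\dots,k\}$, let $\bar r(t)=\{r_i\mid i\in t\}$.

\begin{lemma}\label{lem:borel}
For each complex $\cF$ on $[k]$, the type of $(\bar c_{\bar r(t)})_{t\in\cF}$ is a Borel function of $\bar r$.
\end{lemma}

\begin{proof}
We write $t$ for $\bar r(t)$, and use induction on $|\cF|$. For $\cF=\{\emptyset\}$ the type is constant. Otherwise, fix a maximal $s\in\cF$ and let $\bar d=\bar c_{\cF\setminus\{s\}}$. By induction $\tp(\bar d)$, and with it $\tp(\partial_s)$, is Borel in $\bar r$. So is $\tp(\bar c_s,\partial_s)$: for $|s|=1$ because $r\mapsto q_r$ is Borel, and for $|s|\geq2$ by Lemma~\ref{lem:hull}(3).

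Fix $\varphi(\bar x;\bar y)$. For a formula $\psi(\bar y,\bar z)$, let $Y_\psi$ be the set of $\bar r$ such that
\[
\varphi(\bar c_s;\bar b)\leftrightarrow\psi(\bar b,\partial_s)\qquad\text{for all }\bar b\subset\partial_s.
\]
This is a countable conjunction of conditions on $\tp(\bar c_s,\partial_s)$, so $Y_\psi$ is Borel. Every $\bar r$ lies in some $Y_\psi$. Indeed, for $|s|=1$ this is Lemma~\ref{lem:def} with $K=E=N$. For $|s|\geq2$, take $\psi=\exists\bar x\,(\theta(\bar x,\bar z)\wedge\varphi(\bar x;\bar y))$, with $\theta$ from Lemma~\ref{lem:hull}(2).

On $Y_\psi$ we also have $\varphi(\bar c_s;\bar d)\leftrightarrow\psi(\bar d,\partial_s)$. Otherwise, by Lemma~\ref{lem:retract}, the equivalence would fail for an $s$-retract, which fixes $\bar c_s$ and $\partial_s$ and moves $\bar d$ into $\partial_s$. As $\psi(\bar d,\partial_s)$ is a formula about $\bar d$, the truth value of $\varphi(\bar c_s;\bar d)$ is Borel on each of the countably many sets $Y_\psi$.
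\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TB}]
We have already seen (1). For (2), let $B_u$ contain the parameters of $\varphi(x;\bar b)$. If $\varphi(a_r;\bar b)$ holds for some $r\notin u$, then Lemma~\ref{lem:retract} gives a solution in $B_{\{r\}\cap u}=N$.

It remains to define the Borel structure. Call $(s,n)$ a \emph{name} of $c_{s,n}$. Identifying finite sets with increasing tuples makes the set $W$ of names a standard Borel space. For each formula $\varphi(x_1,\dots,x_m)$, the set
\[
\bigl\{((s_1,n_1),\dots,(s_m,n_m))\in W^m \bigm| \varphi(c_{s_1,n_1},\dots,c_{s_m,n_m})\bigr\}
\]
is Borel. To see this, let $\bar r$ enumerate $s_1\cup\dots\cup s_m$ increasingly, and write $s_j=\bar r(t_j)$. Fixing all $t_j$ and $n_j$ cuts $W^m$ into countably many Borel pieces, and Lemma~\ref{lem:borel} applies on each piece.

Lemma~\ref{lem:retract}, applied with $u=s$ to an equality $c_{s,n}=c_{t,n'}$, gives $B_s\cap B_t=B_{s\cap t}$. So each element of $B$ has exactly one name $(s,n)$ such that $c_{s,n}\notin B_t$ for $t\subsetneq s$, and $c_{s,n}\neq c_{s,n'}$ for $n'<n$. These names are singled out by countably many inequations, so they form a Borel subset of $W$. Identifying $B$ with this subset makes $\BB$ totally Borel.

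Finally, the chosen name of $a_r$ is $(\{r\},0)$, except on the countably many Borel sets $\{r\mid (x=n)\in p_r\}$, $n\in N$, on each of which it is constant. Thus $r\mapsto a_r$ is Borel.
\end{proof}

\section{Piercing models}\label{sec:pierce}

We now choose the countable submodel.

\begin{definition}
A measurable structure $\MM$ is \emph{pierced} by $N\subseteq M$ if every subset of $M$ that is definable with parameters and has positive measure meets $N$.
\end{definition}

The next lemma replaces the dismantling of \cite{BNO}. It is a familiar property of measures in stable theories (cf.\ \cite{Kei87}), and a relative of the $\varepsilon$-net theorem \cite{HW}. We give a direct proof.

\begin{lemma}\label{lem:pierce}
Every measurable structure $\MM$ with stable theory is pierced by a countable elementary substructure.
\end{lemma}

\begin{proof}
By the L\"owenheim--Skolem theorem, it suffices to find, for each $\varphi(x;\bar y)$ and each integer $\ell\geq1$, a finite set meeting all sets $\varphi(\MM,\bar b)$ of measure at least $1/\ell$. Suppose there is none. Then we can recursively choose finite sets $F_0\subseteq F_1\subseteq\cdots$ and sets $X_n=\varphi(\MM,\bar b_n)$ of measure at least $1/\ell$, such that $X_n$ misses $F_n$, and $F_{n+1}$ meets every non-empty intersection of sets among $X_0,\dots,X_n$.

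Let $k\geq1$. The measures of $X_0,\dots,X_{k\ell-1}$ sum to at least $k$, so some $k$ of these sets share a point, say those with indices $n_1<\dots<n_k$. Choose $v_j\in F_{n_j+1}\cap X_{n_1}\cap\dots\cap X_{n_j}$. For $i>j$ we have $v_j\in F_{n_i}$, so $v_j\notin X_{n_i}$. Hence $\varphi(v_j;\bar b_{n_i})$ holds exactly when $i\leq j$. As $k$ is arbitrary, this contradicts stability.
\end{proof}

\section{Comparing the measures}\label{sec:transfer}

For pierced structures, the measure in dimension one determines all the others.

\begin{lemma}\label{lem:transfer}
Let $\MM,\MM'\prec\UU$ be measurable structures, with measures $m_k$ and $m_k'$, both pierced by $N$. Suppose that $m_1(\psi(\MM))=m_1'(\psi(\MM'))$ for each formula $\psi(x)$. Then
\[
m_k(\varphi(\MM,\bar b))=m_k'(\varphi(\MM',\bar b))
\]
for each formula $\varphi(x_1,\dots,x_k;\bar b)$ with $\bar b\subset M\cap M'$.
\end{lemma}

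\begin{proof}
We use induction on $k$. The case $k=0$ holds by elementarity. Consider $\varphi(x,\bar y;\bar b)$ with $|\bar y|=k$. Choose one formula $\psi(x)$ for each definable subset of $\NN$, and put
\[
X_\psi=\{\bar c\in U^k\mid \varphi(n,\bar c;\bar b)\leftrightarrow\psi(n)\text{ for all }n\in N\}.
\]
By Lemma~\ref{lem:def}, these countably many sets partition $U^k$. Each is the intersection of a decreasing sequence of sets definable over $\bar b$. So, by induction, $m_k(X_\psi\cap M^k)=m_k'(X_\psi\cap M'^k)$.

For $\bar c\in X_\psi\cap M^k$, the symmetric difference of $\varphi(\MM,\bar c;\bar b)$ and $\psi(\MM)$ misses $N$, and is therefore null. The Fubini property now gives
\[
m_{k+1}(\varphi(\MM,\bar b))=\sum_\psi m_1(\psi(\MM))\,m_k(X_\psi\cap M^k).
\]
The same formula holds for $\MM'$, and the two sums agree term by term.
\end{proof}

Both main theorems are cases of the next statement.

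\begin{theorem}\label{thm:both}
Let $\MM$ be a measurable structure with stable theory, and let $\UU\succ\MM$ be $\cont$-saturated. There is a modeling $(\BB,\nu)$ with $\BB\prec\UU$ such that $\nu^{\otimes k}(\varphi(\BB,\bar b))=m_k(\varphi(\MM,\bar b))$ for each formula $\varphi(x_1,\dots,x_k;\bar b)$ with $\bar b\subset B\cap M$.
\end{theorem}

\begin{proof}
Take $\NN\prec\MM$ from Lemma~\ref{lem:pierce} and name its elements by constants. Then $\UU$ is still $\cont$-saturated, and its theory $T$ is still stable. Let $\mu$ be the image of $m_1$ under the measurable map $\tp\colon M\to S_1(T)$. By Section~\ref{sec:mt}, some Borel map $r\mapsto p_r$ sends $\lambda$ to $\mu$. Apply Theorem~\ref{thm:TB}, and let $\nu$ be the image of $\lambda$ under $r\mapsto a_r$.

By Theorem~\ref{thm:TB}(1), every formula $\psi(x)$ satisfies
\[
\nu(\psi(\BB))=\lambda(\{r\mid\psi\in p_r\})=m_1(\psi(\MM)).
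\]
By Theorem~\ref{thm:TB}(2), $\BB$ is pierced by $N$. We apply Lemma~\ref{lem:transfer} and forget the new constants.
\end{proof}

\ThmEmb*

\begin{proof}
Apply Theorem~\ref{thm:both} with $\UU=\MM$, and let $\zeta$ be the inclusion.
\end{proof}

\ThmMain*

\begin{proof}
Let $\MM$ be the ultraproduct of the sequence $(\MM_n)_{n\in\mathbb N}$ along a non-principal ultrafilter on $\mathbb N$. It satisfies the common theory of the class, so its theory is stable. By Fact~\ref{fact:loeb}, it is measurable, and $m_k(\varphi(\MM))=\lim_n\langle\varphi,\MM_n\rangle$ for each $\varphi$ with $k$ free variables. Apply Theorem~\ref{thm:both}, with any $\cont$-saturated $\UU\succ\MM$, to formulas without parameters.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} covers classes that are not monadically stable, such as the groups $(\mathbb Z/2\mathbb Z)^n$. Vector spaces are stable, but for linearly independent vectors $e_i,f_j$, the predicate $P=\{e_i+f_j\mid i\leq j\}$ gives the formula $P(x+y)$ a ladder. In this example the union of the models $B_{\{r\}}$ is not closed under addition, so the models $B_s$ with $|s|\geq2$ are really needed.

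We have not revisited the Borel removal lemma of \cite{BNO}, and our argument does not settle the conjectures made there on strong modelings and on monadically NIP classes. Since unary expansions play no role in the stable case, it is natural to ask whether they matter for existence in the NIP case.

\begin{problem}
Does Theorem~\ref{thm:main} remain true with ``NIP'' in place of ``stable''?
\end{problem}

\end{document}
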